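\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathcal{S}(\mathbb{R}^N)}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Operators of mixed type]{Short proofs for the Stein--Yung algebra of pseudodifferential operators of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Stein and Yung on composition, adjoints, invariance and $L^p$ boundedness of operators of mixed type. The calculus follows from one application of the chain rule, which shows that the symbol classes are stable under certain displacements of phase space. The $L^p$ theorem is reduced to one-parameter Calder\'on--Zygmund theory by separating variables on each dyadic shell.
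\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

To a distribution $\D$ of $k$-planes on $\R^N$, Stein and Yung \cite{SY} attached symbol classes $S^{m,n}$ in which isotropic and non-isotropic homogeneities coexist. Their central result is that the corresponding operators compose, and that the orders add. With it come closure under adjoints, two invariance theorems, and $L^p$ boundedness in order $(0,0)$. This note gives short and complete proofs of these five statements \cite[Theorems 1--4 and 10]{SY}. The proofs are global on $\R^N$, cover all real orders and every codimension, and use no curvature hypothesis. The results of \cite{SY} on kernel characterizations, ideals and fractional integration are not discussed.

The closest antecedent of the algebra is the work of Boutet de Monvel \cite{BdM}. Locally, $S^{m,n}$ is his class $S^{m+n,n}(\Sigma)$, with $\Sigma$ the annihilator of $\D$, so local composition and invariance theorems go back to that paper. For the non-isotropic calculus see Nagel--Stein \cite{NS} and Beals--Greiner \cite{BG}, and for a semiclassical composition theorem see Charles \cite{Ch}. Calculi containing both homogeneities have also been constructed on contact manifolds (see Epstein \cite{Ep}), from dyadic decompositions of kernels by Nagel--Ricci--Stein--Wainger \cite{NRSW} and Street \cite{Str}, and from groupoids by Mohsen \cite{Mo}. We use none of these theories, nor the Weyl--H\"ormander calculus.

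The proofs rest on two observations. The first concerns the algebra. The symbol of a product is an oscillatory integral, and its size is estimated in \cite[Proposition 6]{SY} by the usual integration by parts for type $(1/2,1/2)$. The difficulty lies in the better estimates required of certain derivatives. To carry those derivatives through the integral, \cite{SY} introduces two tiers of compound symbols, families of compatible seminorms, and expansions in powers of $x-y$. We write the integral instead as a superposition, with the fixed phase $u\cdot v$, of pull-backs under maps such as
$$
(x,\xi)\mapsto \big(x-\br{\xi}^{-1/2}u,\ \xi+\br{\xi}^{1/2}v\big).
$$
By the chain rule each of these maps preserves $S^{m,n}$ (Proposition~\ref{prop:shift}). Thus the argument that estimates the size estimates every derivative as well, and nothing has to be commuted. The view of a product as an oscillatory average of translates is familiar from Rieffel \cite{Ri}. The deduction of the four theorems from one statement about compound symbols, using Kuranishi's linearization of the phase, is classical and is also the plan of \cite{SY}.

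The second observation concerns $L^p$. On the shell $|\xi|\simeq 2^j$, an operator of order $(0,0)$ is a rapidly convergent sum of products of a non-isotropic operator and an isotropic Fourier multiplier (Lemma~\ref{lem:shell}). This adapts the Fourier series method of Coifman--Meyer \cite{CM}. It dispenses with the non-isotropic square function, the approximate reproducing formula and its inversion, the two-parameter kernel estimates, and the strong maximal function, all of which enter the proof in \cite{SY}. The only results we quote are three classical ones, stated in Section~\ref{subsect:tools}.

\section{Geometric preliminaries}

\subsection{Assumptions on $\D$}

Let $C_b^\infty$ denote the smooth functions that are bounded with all their derivatives. As in \cite{SY}, we assume that there is a real $N\times N$ matrix $A(x)$ with entries in $C_b^\infty$ and $|\det A|\ge c>0$, whose first $k$ rows span $\D_x$. We call $A$ a \textbf{frame} for $\D$. Here $1\le k\le N$. The constant distribution with frame $I$ is denoted by $\D^0$. We split vectors as $w=(w',w'')\in\R^k\times\R^{N-k}$, and put
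$$
s\circ w=(sw',s^2w''),\qquad Q=2N-k,\qquad \br{w}=(1+|w|^2)^{1/2}.
$$
The inverse transpose of $A$ is written $A^{-t}$.

\subsection{The quasi-distance} \label{subsect:distance}

This subsection is needed only in Section~\ref{sect:Lp}. Let
$$
\Theta_0(x,y)=A(x)^{-t}(x-y),\qquad d(x,y)=|x-y|+|\Theta_0(x,y)''|^{1/2}.
$$
Since $A^{-t}$ is Lipschitz,
\begin{equation} \label{eq:cocycle}
|\Theta_0(x,\bar y)-\Theta_0(x,y)-\Theta_0(y,\bar y)|\lesssim |x-y|\,|y-\bar y|.
\end{equation}
This gives $d(x,\bar y)\lesssim d(x,y)+d(y,\bar y)$ and, on taking $\bar y=x$, also $d(x,y)\simeq d(y,x)$. The substitution $w=\Theta_0(x,y)$ shows that a ball of radius $s$ has measure $\simeq\min(s^Q,s^N)$. Hence $(\R^N,d,dx)$ is a space of homogeneous type.

\section{The algebra}

\subsection{The symbol class}

Throughout, $\zeta$, $\lambda$ and $\mu$ are the following functions of $(x,\xi)$:
$$
\zeta=A(x)\xi,\qquad \lambda=\br{\xi},\qquad \mu=|\zeta'|+\lambda^{1/2}.
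$$
Note that $\lambda^{1/2}\le\mu\lesssim\lambda$. Given a smooth function $a(x,\xi)=a_0(x,\zeta)$, we define a new function of $(x,\xi)$ by
$$
|a|_\ell=\max_{|\alpha|+|\beta|+|\gamma|\le\ell}\ \mu^{|\alpha|}\lambda^{|\beta|}\,\big|\partial_{\zeta'}^\alpha\partial_{\zeta''}^\beta\partial_x^\gamma a_0(x,\zeta)\big|.
$$
The class $S^{m,n}=S^{m,n}(\D)$ consists of those $a$ with
$$
|a|_\ell\lesssim_\ell\lambda^m\mu^n\quad\text{for all $\ell$},
$$
and the best constants are its seminorms. This is the second of the two equivalent definitions in \cite[Section 2.1]{SY}. (The special derivatives in the first are the coordinate fields $\partial_{\zeta''}$, $\partial_x$ of the system $(x,\zeta)$.)

By the \textbf{coordinates adapted to a point} $P$ of phase space we mean
$$
\big(x,\ \zeta'/\mu(P),\ \zeta''/\lambda(P)\big).
$$
In these coordinates $|a|_\ell(P)$ is simply the largest modulus of a derivative of $a$ of order at most $\ell$ at $P$. In particular $|ab|_\ell\lesssim|a|_\ell|b|_\ell$, so orders add under pointwise multiplication.

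A change of frame replaces $\zeta$ by $(H_1\zeta',H_2\zeta'+H_3\zeta'')$, with $H_i(x)\in C_b^\infty$. It changes $\mu$ by a bounded factor, and in coordinates adapted to $P$ it has bounded derivatives at $P$, because $\mu\lesssim\lambda$. So $S^{m,n}(\D)$ does not depend on the frame.

\subsection{Two subclasses}

The isotropic class $S^m$ is defined by $|\partial_\xi^\alpha\partial_x^\gamma a|\lesssim\lambda^{m-|\alpha|}$. It is preserved by the linear substitution $\xi=A(x)^{-1}\zeta$, and so $S^m\subset S^{m,0}$. We put $S^{-\infty}=\bigcap_m S^m$. The non-isotropic class $S^0_\D$ is defined by
$$
|\partial_{\zeta'}^\alpha\partial_{\zeta''}^\beta\partial_x^\gamma a_0|\lesssim\mu^{-|\alpha|-2|\beta|}.
$$
It lies in $S^{0,0}$, and equals $S^0$ when $k=N$.

Since $\nabla_\xi a=A^t\nabla_\zeta a_0$ and $\partial_{x_i}a=\partial_{x_i}a_0+(\partial_{x_i}A)\xi\cdot\nabla_\zeta a_0$, and since $\mu\ge\lambda^{1/2}$, we have
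\begin{equation} \label{eq:half}
\partial_{\xi_i}\colon S^{m,n}\to S^{m-1/2,n},\qquad \partial_{x_i}\colon S^{m,n}\to S^{m+1/2,n}.
\end{equation}
Thus all our symbols are of type $(1/2,1/2)$.

\subsection{Main theorems}

For $a\in S^{m,n}$ and $f\in\s$, let
$$
T_af(x)=\int a(x,\xi)\widehat f(\xi)e^{2\pi ix\cdot\xi}\,d\xi=\int k_a(x,z)f(x-z)\,dz,
$$
where the distribution $k_a(x,\cdot)$ is the inverse Fourier transform of $a(x,\cdot)$. Integration by parts in $\xi$ and \eqref{eq:half} show that $T_a$ is continuous on $\s$. They also show that on $|z|\ge\delta>0$ all derivatives of $k_a$ decrease rapidly in $z$, uniformly in $x$. So the part of $k_a$ away from $z=0$ has a symbol in $S^{-\infty}$.

The following are Theorems 1--4 of \cite{SY}.

\begin{thm} \label{thm:compose}
For $a_1\in S^{m_1,n_1}$ and $a_2\in S^{m_2,n_2}$ there is $a\in S^{m_1+m_2,n_1+n_2}$ with $T_{a_1}T_{a_2}=T_a$. If $a_1$ and $a_2$ range over bounded sets, so does $a$.
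\end{thm}

\begin{thm} \label{thm:adjoint}
For $a\in S^{m,n}$ there is $a^*\in S^{m,n}$ with $T_a^*=T_{a^*}$. If $a$ ranges over a bounded set, so does $a^*$.
\end{thm}

Next, let $\Theta(x,y)$ be a $C_b^\infty$ map from $\{|x-y|<\delta\}$ to $\R^N$ that vanishes on the diagonal, and put $J(x)=-\partial_y\Theta(x,y)|_{y=x}$. It is called \textbf{compatible} with $\D$ if $|\det J|\ge c>0$ and $J(x)\D_x=\R^k\times\{0\}$.

\begin{thm} \label{thm:Theta}
Let $\Theta$ be compatible with $\D$. There is $\delta_0>0$ with the following property. If $\phi\in C_c^\infty(B(0,\delta_0))$ equals $1$ near $0$, then the operators $T_a$ with $a\in S^{m,n}(\D)$ are exactly the operators
$$
f\mapsto\iint\phi(x-y)\,a_0(x,\xi)f(y)e^{2\pi i\Theta(x,y)\cdot\xi}\,dy\,d\xi+T_ef(x)
$$
with $a_0\in S^{m,n}(\D^0)$ and $e\in S^{-\infty}$.
\end{thm}

A diffeomorphism $\Phi$ of $\R^N$ is \textbf{admissible} if $d\Phi\in C_b^\infty$ and $|\det d\Phi|\ge c>0$.

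\begin{thm} \label{thm:coord}
If $\Phi$ is admissible and $a\in S^{m,n}(\D)$, there is $\tilde a\in S^{m,n}(d\Phi(\D))$ with $T_a(f\circ\Phi)=(T_{\tilde a}f)\circ\Phi$ for all $f\in\s$.
\end{thm}

\subsection{Compound symbols}

Only explicit products will be needed. A \textbf{compound symbol} of order $(m,n)$ will mean a function
\begin{equation} \label{eq:compound}
c(x,z,\xi)=g(x,z)\,a(x,E(x,z)\xi)\,b(x-z,\xi),
\end{equation}
where $g\in C_b^\infty$, $a\in S^{m_1,n_1}$, $b\in S^{m_2,n_2}$, $m=m_1+m_2$ and $n=n_1+n_2$. Here $E$ is a real matrix with $E,E^{-1}\in C_b^\infty$ and $E(x,0)=I$. For Theorems~\ref{thm:compose} and~\ref{thm:adjoint} one may take $E=I$ throughout.

A $z$-derivative of $a(x,E\xi)$ is a combination of the functions $(\xi_i\partial_{\xi_j}a)(x,E\xi)$ with $C_b^\infty$ coefficients. So \eqref{eq:half} gives:
\begin{equation} \label{eq:dc}
\begin{gathered}
\text{$\partial_z^\alpha\partial_\xi^\beta c$ is a finite sum of compound symbols}\\
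\text{of order $\big(m+\tfrac{|\alpha|-|\beta|}{2},n\big)$, with the same $E$, $n_1$, $n_2$.}
\end{gathered}
\end{equation}
For $f\in\s$ we set
$$
T_cf(x)=\int\left(\int c(x,z,\xi)f(x-z)e^{2\pi iz\cdot\xi}\,dz\right)d\xi.
$$
The inner integral decreases rapidly in $\xi$, since by \eqref{eq:dc} each integration by parts in $z$ gains $\lambda^{-1/2}$.

\begin{thm} \label{thm:reduce}
If $c$ is a compound symbol of order $(m,n)$, then $T_c=T_\sigma$ for some $\sigma\in S^{m,n}$. If $E$ is fixed and $g,a,b$ range over bounded sets, so does $\sigma$.
\end{thm}

We first deduce Theorems~\ref{thm:compose}--\ref{thm:coord}.

\begin{proof}[Proof of Theorems~\ref{thm:adjoint} and~\ref{thm:compose}]
The Fourier transform of $T_b^*f$ is
$$
\int\overline{b(y,\xi)}f(y)e^{-2\pi iy\cdot\xi}\,dy.
$$
Hence $T_aT_b^*=T_c$ with $c=a(x,\xi)\overline{b(x-z,\xi)}$, and Theorem~\ref{thm:reduce} applies. The case $a=1$ is Theorem~\ref{thm:adjoint}. The case $a=a_1$, $b=a_2^*$ is then Theorem~\ref{thm:compose}.
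\end{proof}

Both invariance theorems come from the following substitution rule.

\begin{lemma} \label{lem:subst}
Let $G(x,z)$ be a $C_b^\infty$ map from $\R^N\times B(0,\delta)$ to $\R^N$, with $G(x,0)=0$ and $\partial_zG(x,0)=I$. There is $\delta_1>0$ such that, whenever $a\in S^{m,n}$ and $g\in C_b^\infty$ is supported in $|z|\le\delta_1$,
$$
g(x,z)\,k_a(x,G(x,z))=k_\sigma(x,z)\quad\text{for some $\sigma\in S^{m,n}$.}
$$
\end{lemma}

\begin{proof}
Write $G=L(x,z)z$, where $L=\int_0^1\partial_zG(x,sz)\,ds=I+O(|z|)$. If $\delta_1$ is small, then $G(x,\cdot)$ is a diffeomorphism on $B(0,2\delta_1)$, and by cutting off $L-I$ outside $|z|\le\delta_1$ we may assume $\|L-I\|\le1/2$ everywhere. A linear change of variable in $\xi$ gives
$$
g\,k_a(x,Lz)=\int g\,(\det L)^{-1}a(x,L^{-t}\xi)\,e^{2\pi iz\cdot\xi}\,d\xi,
$$
first for $a$ compactly supported in $\xi$, and then by truncation for all $a$, as distributions in $z$. Apply Theorem~\ref{thm:reduce} with $E=L^{-t}$ and $b=1$.
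\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Theta}]
Compatibility says that $J^{-t}$ is a frame for $\D$. So the formula $b(x,\xi)=|\det J|^{-1}a_0(x,J^{-t}\xi)$ defines a bijection from $S^{m,n}(\D^0)$ to $S^{m,n}(\D)$. The double integral in the theorem has kernel
$$
\phi(z)\,k_b(x,G(x,z)),\qquad G(x,z)=J(x)^{-1}\Theta(x,x-z).
$$
By Lemma~\ref{lem:subst} it has a symbol in $S^{m,n}(\D)$.

Conversely, let $a\in S^{m,n}(\D)$. By the inverse function theorem, the local inverse $\tilde G(x,\cdot)$ of $G(x,\cdot)$ also satisfies the hypotheses of Lemma~\ref{lem:subst}. We obtain $b\in S^{m,n}(\D)$ with $k_b(x,w)=k_a(x,\tilde G(x,w))$ on a fixed ball about $w=0$. For small $\delta_0$ this gives $\phi\,k_a=\phi\,k_b(x,G)$, while $(1-\phi)k_a$ has a symbol in $S^{-\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Let $\Psi=\Phi^{-1}$ and $J=d\Psi$. Then $A(\Psi(x))J(x)^{-t}$ is a frame for $d\Phi(\D)$, so $b(x,\xi)=a(\Psi(x),J(x)^{-t}\xi)$ belongs to $S^{m,n}(d\Phi(\D))$. The operator $f\mapsto T_a(f\circ\Phi)\circ\Psi$ has kernel
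$$
\frac{\det J(x-z)}{\det J(x)}\,k_b(x,G(x,z)),\qquad G(x,z)=J(x)^{-1}\big(\Psi(x)-\Psi(x-z)\big).
$$
Lemma~\ref{lem:subst} applies to the part near $z=0$. The rest has a symbol in $S^{-\infty}$, because $|G|\simeq|z|$ and all derivatives of $G$ are $O(\br{z})$.
\end{proof}

It remains to prove Theorem~\ref{thm:reduce}. For parameters $u,v\in\R^N$, put
\begin{equation} \label{eq:uv}
z=\lambda^{-1/2}u,\qquad \eta=\xi+\lambda^{1/2}v,\qquad R=1+|u|+|v|.
\end{equation}
We regard $z$ and $\eta$ as functions of $\xi$. Then $z\in S^{-1/2}$, and so $g(x,z)\in S^0$ for every $g\in C_b^\infty$, with each seminorm bounded by a power of $R$. The next proposition says the same about the other two factors in \eqref{eq:compound}.

\begin{prop} \label{prop:shift}
Let $E$ be as in \eqref{eq:compound}, let $t\in\{0,1\}$, and define
$$
\kappa(x,\xi)=(x-tz,\ E(x,z)\eta).
$$
Then, uniformly in $u$ and $v$:
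\begin{enumerate}[(a)]
\item $\lambda\circ\kappa\simeq\br{\eta}$, \quad $\br{v}^{-2}\lesssim\br{\eta}/\lambda\lesssim\br{v}$, \quad $R^{-2}\lesssim(\mu\circ\kappa)/\mu\lesssim R$.
\item For each $\ell$ there is $C_\ell$ such that $|a\circ\kappa|_\ell\lesssim R^{C_\ell}\,(|a|_\ell\circ\kappa)$ for all smooth $a$.
\end{enumerate}
\end{prop}

Inequalities like (a) already occur in the proof of \cite[Proposition 6]{SY}. It is (b) that shortens the argument.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Suppose first that $c$ has compact support in its last two variables. Fourier inversion and the substitution \eqref{eq:uv} give $T_c=T_\sigma$, where
$$
\sigma(x,\xi)=\iint c(x,z,\eta)e^{2\pi iz\cdot(\eta-\xi)}\,dz\,d\eta=\iint F\,e^{2\pi iu\cdot v}\,du\,dv
$$
and $F=c(x,\lambda^{-1/2}u,\xi+\lambda^{1/2}v)$. We have
$$
\partial_u^\alpha\partial_v^\beta F=\lambda^{(|\beta|-|\alpha|)/2}\,(\partial_z^\alpha\partial_\xi^\beta c)(x,z,\eta).
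$$
Expand the right side by \eqref{eq:dc} and apply Proposition~\ref{prop:shift} to each of the two symbol factors. This gives
\begin{equation} \label{eq:F}
\begin{aligned}
|\partial_u^\alpha\partial_v^\beta F|_\ell
&\lesssim_{\alpha,\beta,\ell} R^{C'}\,\big(\br{\eta}/\lambda\big)^{m+(|\alpha|-|\beta|)/2}\,\lambda^m\mu^n\\
&\lesssim_{\alpha,\beta,\ell} R^{C}\,\br{v}^{|\alpha|/2+|\beta|}\,\lambda^m\mu^n.
\end{aligned}
\end{equation}
The exponents $C'$ and $C$ depend on $\ell,m,n_1,n_2$, but not on $\alpha$ or $\beta$.

Let $\Lambda=1-\Delta/4\pi^2$. Integrating by parts in $v$ and then in $u$, we get
$$
\sigma=\iint\br{v}^{-2M_2}\,\Lambda_u^{M_2}\big(\br{u}^{-2M_1}\Lambda_v^{M_1}F\big)\,e^{2\pi iu\cdot v}\,du\,dv.
$$
Only $F$ depends on $(x,\xi)$ here. Hence by \eqref{eq:F},
$$
|\sigma|_\ell\lesssim\lambda^m\mu^n\iint R^C\br{u}^{-2M_1}\br{v}^{2M_1-M_2}\,du\,dv\lesssim\lambda^m\mu^n,
$$
once $2M_1>C+N$ and $M_2>2M_1+C+N$. The constant involves only $E$ and finitely many seminorms of $g,a,b$.

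In general, take $\chi\in C_c^\infty$ equal to $1$ near $0$, and let $c_\ep=\chi(\ep z)\chi(\ep\xi)c$ for $0<\ep\le1$. The two cut-offs are bounded in $C_b^\infty$ and $S^0$, and can be absorbed in $g$ and $b$. So the resulting symbols $\sigma_\ep$ are bounded in $S^{m,n}$. By Arzel\`a--Ascoli they converge along a sequence $\ep\to0$ to some $\sigma$ obeying the same bounds. Dominated convergence in $T_{c_\ep}f(x)=T_{\sigma_\ep}f(x)$ gives $T_c=T_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Let $H(x,z)=A(x-tz)E(x,z)$, so that $H\in C_b^\infty$ and $H(x,0)=A(x)$. In the coordinates $(x,\zeta)$, the map $\kappa$ is $(x,\zeta)\mapsto(x-tz,\zeta+r)$, where
$$
r=H(x,z)\eta-H(x,0)\xi=\lambda^{-1/2}\int_0^1(u\cdot\nabla_zH)(x,sz)\,\xi\,ds+\lambda^{1/2}H(x,z)v.
$$
Thus $r$ is an isotropic symbol of order $1/2$, and for some $C=C(\ell)$,
\begin{equation} \label{eq:r}
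|r|\lesssim R\lambda^{1/2},\qquad |r|_\ell\lesssim R^{C}\lambda^{1/2},\qquad |z|_\ell\lesssim R.
\end{equation}

(a) Since $E$ and $E^{-1}$ are bounded, $\lambda\circ\kappa\simeq\br{\eta}$. The bounds on $\br{\eta}/\lambda$ follow from
$$
|\br{\eta}-\lambda|\le\lambda^{1/2}|v|\le\min\big(\lambda|v|,\ \tfrac12\lambda+\tfrac12|v|^2\big).
$$
These bounds and \eqref{eq:r} give $|\mu\circ\kappa-\mu|\lesssim R\lambda^{1/2}$. The last claim follows, because $\lambda^{1/2}\le\mu$ and $\lambda^{1/2}\lesssim R(\lambda\circ\kappa)^{1/2}\le R\,(\mu\circ\kappa)$.

(b) Fix a point $P$, and use the coordinates adapted to $P$ on both the source and the target of $\kappa$. Then $\kappa$ is the identity plus
$$
\big(-tz,\ r'/\mu(P),\ r''/\lambda(P)\big).
$$
Both denominators are at least $\lambda(P)^{1/2}$. So by \eqref{eq:r} the derivatives of $\kappa$ at $P$ of orders $1,\dots,\ell$ are bounded by a power of $R$. By (a), the derivatives of $a$ at $\kappa(P)$ of order at most $\ell$ are $\lesssim R^{2\ell}|a|_\ell(\kappa(P))$. The chain rule gives (b).
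\end{proof}

\section{The $L^p$ theory} \label{sect:Lp}

We now prove Theorem 10 of \cite{SY}.

\begin{thm} \label{thm:Lp}
If $a\in S^{0,0}$ and $1<p<\infty$, then $T_a$ extends to a bounded operator on $L^p(\R^N)$.
\end{thm}

By Theorem~\ref{thm:adjoint} and duality we may assume $1<p\le2$, and we do so from now on. For a sequence of functions we write $\|(f_j)\|_p=\|(\sum_j|f_j|^2)^{1/2}\|_{L^p}$.

\subsection{Three classical results} \label{subsect:tools}

Fix $\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $\varphi_0=\varphi$, and $\varphi_j(\xi)=\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$ for $j\ge1$. Put $P_j=T_{\varphi_j}$, with $P_j=0$ for $j<0$.

\begin{enumerate}[(i)]
\item (Littlewood--Paley; see \cite{St}.) For $f\in\s$, $\|f\|_{L^p}\simeq\|(P_jf)\|_p$.
\item (Calder\'on--Vaillancourt \cite{CV}.) If $|\partial_\xi^\alpha\partial_x^\gamma b|\le C_{\alpha,\gamma}\lambda^{(|\gamma|-|\alpha|)/2}$ for all $\alpha,\gamma$, then $T_b$ is bounded on $L^2$, with norm controlled by finitely many of the $C_{\alpha,\gamma}$.
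\item (Calder\'on--Zygmund; see \cite[Chapter III]{CW}, and \cite[Chapter I]{St} for the vector-valued form.) Let $T$ have norm at most $B$ on $L^2(\R^N;\ell^2)$. Suppose that off the support of $f$, $Tf$ is given by an operator-valued kernel $K$ such that, for some fixed $C_0$ and all $y,\bar y$,
$$
\int_{d(x,y)\ge C_0d(y,\bar y)}\|K(x,y)-K(x,\bar y)\|\,dx\le B.
$$
Then $T$ has norm $\lesssim B$ on $L^p(\R^N;\ell^2)$ for $1<p\le2$.
\end{enumerate}

\subsection{Operators of one homogeneity}

It is well known that symbols in $S^0_\D$ give Calder\'on--Zygmund operators (cf.\ \cite{NS}). We include a proof of the form we need.

\begin{lemma} \label{lem:one}
There is a continuous seminorm $\mathcal N$ on $S^0_\D$ such that
$$
\|(T_{b_j}f_j)\|_p\lesssim\sup_j\mathcal N(b_j)\,\|(f_j)\|_p
$$
for all $b_j\in S^0_\D$ and $f_j\in\s$. The same holds for $S^0$.
\end{lemma}

\begin{proof}
The last statement is the case $k=N$. By (ii), the diagonal operator $(f_j)\mapsto(T_{b_j}f_j)$ is bounded on $L^2(\R^N;\ell^2)$. We check the kernel condition in (iii). All constants below involve only finitely many seminorms of the $b_j$.

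Decompose $b_j$ by the partition of unity consisting of $\varphi(\zeta)$ and the functions $\varphi(2^{-i}\circ\zeta)-\varphi(2^{1-i}\circ\zeta)$, $i\ge1$. Changing variables from $\xi$ to $2^{-i}\circ\zeta$, we see that the $i$-th piece has kernel
$$
K_{j,i}(x,y)=2^{iQ}h_{j,i}\big(x,\,2^i\circ\Theta_0(x,y)\big),
$$
where $h_{j,i}(x,\cdot)$ is bounded in $\s$, uniformly in $i,j,x$. Put $W=1+2^id(x,y)$. Then $W\lesssim1+|2^i\circ\Theta_0(x,y)|$, and $\int2^{iQ}W^{-Q-1}dx\lesssim1$ by the volume bound of Section~\ref{subsect:distance}. Let $\rho=d(y,\bar y)>0$, and choose $C_0\ge1$ so that $d(x,y)\ge C_0\rho$ implies $d(x,\bar y)\ge\rho$. We claim that
\begin{equation} \label{eq:Horm}
\int_{d(x,y)\ge C_0\rho}\sup_j|K_{j,i}(x,y)-K_{j,i}(x,\bar y)|\,dx\lesssim\min\big(2^i\rho,(2^i\rho)^{-1}\big).
\end{equation}

If $2^i\rho\ge1$, estimate the two terms separately, using $|K_{j,i}(x,y)|\lesssim2^{iQ}W^{-Q-2}$ and the same bound at $\bar y$. If $2^i\rho<1$, then \eqref{eq:cocycle} gives
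$$
\big|2^i\circ\big(\Theta_0(x,\bar y)-\Theta_0(x,y)\big)\big|\lesssim2^i\rho+4^i\rho\,|x-y|\le2^i\rho\,W.
$$
The segment from $y$ to $\bar y$ stays within $d$-distance $\rho$ of $y$, so $W$ changes by a bounded factor along it. Since $\Theta_0(x,\cdot)$ is affine, the mean value theorem bounds the integrand by a constant times $2^i\rho\,2^{iQ}W^{-Q-1}$. This proves \eqref{eq:Horm}. Summing over $i$ gives the condition in (iii).
\end{proof}

\subsection{The $L^p$ boundedness}

The passage from one homogeneity to two is contained in the next lemma.

\begin{lemma} \label{lem:shell}
Let $(a_j)_{j\ge0}$ be bounded in $S^{0,0}$, with $a_j(x,\xi)=0$ for $\xi\notin\operatorname{supp}\varphi_j$. Then
$$
\|(T_{a_j}f_j)\|_p\lesssim\|(f_j)\|_p,
$$
with a constant that depends on the $a_j$ only through their bounds in $S^{0,0}$.
\end{lemma}

\begin{proof}
Write $a_j(x,\xi)=a_{j,0}(x,\zeta',\zeta'')$ and $s=(2^j+|\zeta'|^2)^{1/2}$. On the support of $a_{j,0}$ we have $\lambda\simeq2^j$ and $\mu\simeq s$. Take $\chi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$, and consider the function of three independent variables
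$$
F_j(x,\zeta',\theta)=\chi(\theta)\,a_{j,0}\big(x,\zeta',2^j(A(x)\theta)''\big).
$$
Derivatives in $x$ and $\theta$ act on $a_{j,0}$ through $\partial_x$ and $2^j\partial_{\zeta''}$, with bounded coefficients. Hence $|\partial_{\zeta'}^\alpha\partial_\theta^\beta\partial_x^\gamma F_j|\lesssim s^{-|\alpha|}$. The Fourier coefficients $e_{j,\nu}(x,\zeta')$ of $F_j$ in $\theta\in[-\pi,\pi]^N$ therefore satisfy
$$
|\partial_{\zeta'}^\alpha\partial_x^\gamma e_{j,\nu}|\lesssim_M\br{\nu}^{-M}s^{-|\alpha|}\quad\text{for every $M$.}
$$
Since $a_j(x,\xi)=\chi(2^{-j}\xi)F_j(x,\zeta',2^{-j}\xi)$ when $\zeta=A(x)\xi$, we obtain
$$
a_j(x,\xi)=\sum_{\nu\in\mathbb Z^N}e_{j,\nu}(x,\zeta')\,q_{j,\nu}(\xi),\qquad q_{j,\nu}(\xi)=\chi(2^{-j}\xi)e^{i2^{-j}\nu\cdot\xi}.
$$
Each seminorm of $q_{j,\nu}$ in $S^0$ is bounded by a power of $\br{\nu}$, uniformly in $j$.

On the support of $q_{j,\nu}$ we have $|\zeta''|\le C2^j\le Cs^2$. Choose $\omega\in C_c^\infty(\R^{N-k})$ equal to $1$ on the ball of radius $C$. Without changing the sum, we may replace $e_{j,\nu}$ by
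$$
b_{j,\nu}(x,\xi)=e_{j,\nu}(x,\zeta')\,\omega(\zeta''/s^2).
$$
Each $\zeta'$-derivative of this function gains $s^{-1}$, each $\zeta''$-derivative gains $s^{-2}$, and $\mu\lesssim s$ on its support. So $\br{\nu}^Mb_{j,\nu}$ is bounded in $S^0_\D$ for every $M$. As $q_{j,\nu}$ does not depend on $x$, we have the exact identity
$$
T_{a_j}=\sum_\nu T_{b_{j,\nu}}T_{q_{j,\nu}}.
$$
For each $\nu$ apply Lemma~\ref{lem:one} to both factors, and then sum over $\nu$.
\end{proof}

The last step is a one-parameter form of the almost orthogonality argument in \cite[Lemma 12]{SY}.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
The symbols $2^{\pm j}\varphi_j$ are bounded in $S^{\pm1}\subset S^{\pm1,0}$. By Theorem~\ref{thm:compose}, $P_lT_a=T_{\sigma_l}$ with $2^{\pm l}\sigma_l$ bounded in $S^{\pm1,0}$. So $P_lT_aP_j$ has symbol $\sigma_l\varphi_j$, and the symbols $2^{|l-j|}\sigma_l\varphi_j$ are bounded in $S^{0,0}$.

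Let $f\in\s$ and $f_j=(P_{j-1}+P_j+P_{j+1})f$, so that $f=\sum_jP_jf_j$ in $\s$. By (i), Minkowski's inequality and Lemma~\ref{lem:shell},
\begin{align*}
\|T_af\|_{L^p}\lesssim\|(P_lT_af)_l\|_p
&\le\sum_{i\in\mathbb Z}\|(P_{j+i}T_aP_jf_j)_j\|_p\\
&\lesssim\sum_{i\in\mathbb Z}2^{-|i|}\,\|(f_j)\|_p\lesssim\|f\|_{L^p}.\qedhere
\end{align*}
\end{proof}

\end{document}
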